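# Saddle solutions of competitive bistable systems: sharp existence, uniqueness, and stability from dimension eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soave constructed saddle-shaped solutions of a competitive bistable system under a sufficient condition on the potential. We replace it by a weaker condition, which is necessary for concave nonlinearities except in a borderline case. For the cubic nonlinearity we find the exact existence threshold for every coupling exponent, and we prove that each saddle is unique without assuming symmetry. For the Gross–Pitaevskii system with any coupling $\Lambda>1$, we prove that the saddle on the Simons cone in $\mathbb R^{2m}$ is stable if and only if $2m\ge 8$. Stability follows from a new pointwise inequality that does not involve the nonlinearity.

## 1. Introduction

We study bounded classical solutions of
$$
-\Delta u=f(u)-\Lambda u^pv^{p+1},\qquad -\Delta v=f(v)-\Lambda u^{p+1}v^p,\qquad u,v>0\quad\text{in }\mathbb R^N, \tag{1.1}
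$$
where $p\ge1$ and $\Lambda>0$. As in [So], $f$ is odd and locally Lipschitz, and $F(r)=\int_r^Mf$ is nonnegative on $\mathbb R$ and positive on $(-M,M)$. The energy is
$$
J(u,v;\Omega)=\int_\Omega \tfrac12|\nabla u|^2+\tfrac12|\nabla v|^2+W(u,v),\qquad W(u,v)=F(u)+F(v)+\tfrac{\Lambda}{p+1}|uv|^{p+1}.
$$
A solution is *stable* if $\int|\nabla\xi|^2+\xi\cdot D^2W(u,v)\xi\ge0$ for all compactly supported Lipschitz pairs $\xi$. The *model case* is the Gross–Pitaevskii system: $f(r)=r-r^3$ and $p=1$.

A *pattern* is a polynomial $P$ of one of two types.

* **Reflection type.** $P$ is the product of linear forms defining the mirrors of a nontrivial finite reflection group. Examples are $X_1\cdots X_N$ and the planar patterns $\operatorname{Re}(X_1+iX_2)^k$.
* **Simons type.** $P=|X'|^2-|X''|^2$ on $\mathbb R^m\times\mathbb R^m$, with $m\ge2$. For $m=1$ this formula gives the planar pattern with $k=2$.

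Put $Z=\{P=0\}$ and $d=\operatorname{dist}(\cdot,Z)$. Let $G$ be the compact group of orthogonal maps $O$ such that $P\circ O=\chi(O)P$ with $\chi(O)=\pm1$. For both types, $G$ acts transitively on the components of $\mathbb R^N\setminus Z$, and each point of $Z$ is fixed by some $O$ with $\chi(O)=-1$.

A **$P$-saddle** is a solution of (1.1) with $\operatorname{sgn}(u-v)=\operatorname{sgn}P$. A pair $(u,v)$ is *equivariant* if $(u+v)\circ O=u+v$ and $(u-v)\circ O=\chi(O)(u-v)$ for all $O\in G$.

### Known results

Soave [So] constructed equivariant saddles for the planar and Simons patterns under the condition
$$
\min_{r\in[0,M]}W(r,r)>F(0). \tag{1.2}
$$
In the model case this means $\Lambda>1$, which is optimal (see [FSS] and the introduction of [So]). For reflection groups and smooth potentials with nondegenerate wells, there is also a general existence theory [AF, BFS]. The flat domain wall of the model system is unique under uniform limits at infinity [AS, FSS].

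I know of no result on uniqueness or high-dimensional stability of the non-flat saddles of (1.1), except in the model case with $\Lambda=3$. There $u+v\equiv1$ and $u-v$ solves the scalar Allen–Cahn equation. The following is known about the scalar saddle in $\mathbb R^{2m}$.

* It is unique [DFP, C]; see also [LL].
* It is unstable for $2m\le6$ [Sch, CT1, CT2].
* It is stable for $2m\ge14$, for all odd bistable $f$ with $f''<0$ on $(0,1)$ [C].
* For the cubic nonlinearity, stability in dimensions $8,10,12$ is treated in the preprint [LWW]. Lee and Sarnataro [LS] recently proved global minimality for $2m\ge8$.

### New results

**Theorem 1 (existence).** *Let $P$ be any pattern.*

*(a) Suppose that no minimum point of $W$ in $[0,M]^2$ lies on the diagonal, that is,*
$$
\min_{r\in[0,M]}W(r,r)>\min_{[0,M]^2}W. \tag{1.3}
$$
*Then there is an equivariant $P$-saddle with $u,v<M$.*

*(b) Suppose that every minimum point of $W$ in $[0,M]^2$ lies on the diagonal, and that $f(r)/r$ is nonincreasing on $(0,M]$. Then there is no $P$-saddle with $u,v<M$.*

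Since $F(0)=W(M,0)$, condition (1.2) implies (1.3). So part (a) contains both existence theorems for systems in [So]. It also gives genuinely $N$-dimensional solutions for odd $N$.

**Theorem 2 (exact threshold and uniqueness).** *Let $f(r)=r-r^3$ and $p\ge1$.*

*(a) If $\Lambda\le2^{p-1}$, every solution of (1.1) is constant.*

*(b) If $\Lambda>2^{p-1}$, then (1.3) holds and every pattern $P$ has exactly one $P$-saddle. In particular, every $P$-saddle is equivariant.*

For comparison, evaluating at $r^2=1/2$ and $r^2=1/3$ shows that (1.2) requires
$$\Lambda>\tfrac{p+1}{2}\,2^{p-1}\qquad\text{and}\qquad\Lambda>\tfrac{p+1}4\,3^{p-1}.$$
Thus (1.2) is not sharp for any $p>1$, and it misses the threshold by a factor exponential in $p$.

**Theorem 3 (stability).** *Let $f(r)=r-r^3$ and $\Lambda>2^{p-1}$.*

*(a) If $m\ge4$, and $p=1$ or $p\ge3$, the Simons saddle in $\mathbb R^{2m}$ is stable.*

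*(b) For every $p\ge1$, the Simons saddles in $\mathbb R^4$ and $\mathbb R^6$ have infinite Morse index, and the planar saddles with $k\ge2$ are unstable.*

*In particular, in the model case and for every $\Lambda>1$, the saddle in $\mathbb R^{2m}$ is stable if and only if $2m\ge8$.*

The proof of (a) also lowers the dimension in Cabré's scalar theorem from $14$ to $8$, for all his nonlinearities (Corollary 6.2).

Three questions are not settled here: the case of Theorem 1 in which $W$ has minima both on and off the diagonal, Theorem 3(a) for $1<p<3$, and global minimality for the system.

## 2. Proof of Theorem 1

**Part (a).** We follow the energy comparison of [CT1, So]. The parabolic flow of [So] is replaced by a folding argument, which is standard in the equivariant theory.

Minimize $J(\cdot\,;B_R)$ among equivariant pairs in $H^1(B_R;\mathbb R^2)$, with no boundary condition. Applying $r\mapsto\min(|r|,M)$ to both components preserves equivariance and does not increase $J$. So there is a minimizer $(u_R,v_R)$ with values in $[0,M]^2$.

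A test pair and its equivariant average over $G$ give the same first variation. Hence every such minimizer solves the equations in $B_R$. Its gradient is bounded in $B_{R-1}$ independently of $R$.

By equivariance, $u_R=v_R$ on $Z$. Keep $u_R+v_R$ and replace $u_R-v_R$ by $|u_R-v_R|\operatorname{sgn}P$. The new pair is locally Lipschitz and equivariant, and has the same energy density almost everywhere. We may therefore assume $(u_R-v_R)P\ge0$.

Let $(r_1,r_2)\in[0,M]^2$ minimize $W$, and put $\vartheta=\min(1,d)\operatorname{sgn}P$. The pair
$$\tfrac{1+\vartheta}2(r_1,r_2)+\tfrac{1-\vartheta}2(r_2,r_1)$$
is equivariant and Lipschitz, and its energy density equals $\min W$ on $\{d>1\}$. Use it in $B_{L-1}$, and join it to $(u_R,v_R)$ in $B_L\setminus B_{L-1}$ with a radial cutoff. Since $|B_L\cap\{d\le1\}|\le CL^{N-1}$, minimality gives
$$
J(u_R,v_R;B_L)\le |B_L|\min W+CL^{N-1}\qquad(2\le L\le R-1).
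$$
A subsequence converges in $C^2_{\rm loc}$ to an entire equivariant pair $(u,v)$ that solves the equations and satisfies the same bound. By (1.3), this bound excludes $u\equiv v$.

We have $|\Delta(u-v)|\le C|u-v|$ and $(u-v)P\ge0$. The strong maximum principle and the transitivity of $G$ give $\operatorname{sgn}(u-v)=\operatorname{sgn}P$. If one component vanished somewhere, it would vanish identically, and so would the other by equivariance. Hence $u,v>0$. Finally, a point where $u=M$ would be a maximum point with $\Delta u=\Lambda M^pv^{p+1}>0$. So $u<M$, and likewise $v<M$. ∎

**Lemma 2.1.** *For each $\lambda>0$ there is $R$ with the following property. If $h>0$ is $C^2$ on $\overline{B_R(X)}$ and $-\Delta h\ge\lambda h$ wherever $h\le\delta$, then $h(X)>\delta$.*

*Proof.* Choose $R$ so that the first Dirichlet eigenvalue of the ball is less than $\lambda$. Let $\varphi$ be the eigenfunction with $\varphi(X)=\max\varphi=1$. If $h(X)\le\delta$, then at a minimum point of $h/\varphi$ we have $h\le\delta$ and $-\Delta h<\lambda h$, a contradiction. ∎

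**Part (b).** We use a sweeping argument in the spirit of [CS]. Put $g(r)=f(r)-\Lambda r^{2p+1}$. Then $g(r)/r$ is strictly decreasing, positive near $0$, and negative at $M$. Let $c\in(0,M)$ be its zero. Since $\frac{d}{dr}W(r,r)=-2g(r)$, the point $(c,c)$ is the only minimum point of $W$ in $[0,M]^2$.

Suppose $(u,v)$ is a $P$-saddle with $u,v<M$. In $\{P<0\}$ we have $-\Delta u\le g(u)$ and $-\Delta v\ge g(v)$. Apply Lemma 2.1 to $M-u$ and to $v$. For every $\varepsilon>0$ it gives
$$
u<c+\varepsilon,\quad v>c-\varepsilon\qquad\text{at all points of }\{P<0\}\text{ where } d \text{ is large enough}. \tag{2.1}
$$

Let $(\bar u,\bar v)$ minimize $J(\cdot\,;B_R)$ with boundary values $(M,0)$. We may take its values in $[0,M]^2$. There $W_{uv}\ge0$, so
$$
W(\max(\bar u,c),\min(\bar v,c))+W(\min(\bar u,c),\max(\bar v,c))\le W(\bar u,\bar v)+W(c,c).
$$
The second term on the left is at least $W(c,c)$. We may therefore assume $\bar u\ge c\ge\bar v$.

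We use the following comparison fact. If two solutions with values in $[0,M]^2$ satisfy $u_1\le u_2$ and $v_1\ge v_2$ in a ball, then both $h=u_2-u_1$ and $h=v_1-v_2$ satisfy $\Delta h\le Ch$. So if the inequalities are strict on the boundary, they are strict inside. In particular, $\bar u>c>\bar v$ on $\overline{B_R}$.

Consider the set of $Y\in\mathbb R^N$ such that $u(Y+\cdot)<\bar u$ and $v(Y+\cdot)>\bar v$ on $\overline{B_R}$. It is open, it is nonempty by (2.1), and it is closed by the comparison fact. So it is all of $\mathbb R^N$, and
$$\sup u\le\bar u(X),\qquad \inf v\ge\bar v(X)\qquad\text{for all }X\in B_R.$$
Since $J(\bar u,\bar v;B_R)\le W(c,c)|B_R|+CR^{N-1}$, the pair $(\bar u,\bar v)$ takes values arbitrarily close to $(c,c)$ as $R\to\infty$. Hence $u\le c\le v$ everywhere, which contradicts $u>v$ on $\{P>0\}$. ∎

## 3. The threshold for the cubic nonlinearity

From now on $f(r)=r-r^3$, except in Corollary 6.2. Put
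$$
w=u-v,\quad a=u+v,\quad \rho=u^2+v^2,\quad z=uv,\quad \phi(z)=\Lambda z^p-z .
$$
Then $w^2=\rho-2z$ and $a^2=\rho+2z$, and (1.1) becomes
$$
\Delta w=c_w w,\quad \Delta a=c_a a,\qquad c_w=\rho-1-\phi(z),\quad c_a=\rho-1+\phi(z). \tag{3.1}
$$
Let $z_*=\Lambda^{-1/(p-1)}$ if $p>1$, and $z_*=0$ if $p=1$. We have
$$W=\tfrac14+\tfrac14(1-\rho)^2+\int_0^z\phi .$$
If $\Lambda>2^{p-1}$, then $z_*<1/2$, and $W$ is minimized exactly where $\rho=1$ and $z=z_*$. These points are off the diagonal, so (1.3) holds. This proves the existence part of Theorem 2(b).

We use a standard fact, obtained by maximizing $h-|X|^2/j$:

(MP) If $h\in C^2(\mathbb R^N)$ is bounded above, there are points $X_j$ with $h(X_j)\to\sup h$ and $\limsup\Delta h(X_j)\le0$.

Applied to $\Delta u\ge u^3-u$, it gives $u\le1$, and likewise $v\le1$. Since $c_a\le a^2+\Lambda a^{2p}-1$, Lemma 2.1 gives $\inf a>0$. If $p>1$, then $-\Delta u\ge u(1-u^2-\Lambda u^{p-1})$, so Lemma 2.1 also gives $\inf u>0$, and likewise $\inf v>0$. Thus, for every $p\ge1$, solutions are smooth with bounded derivatives of all orders.

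**Lemma 3.1.** *If $(u,v)$ is a nonconstant solution, then $\Lambda>2^{p-1}$ and $z\ge z_*$.*

*Proof.* Let $p>1$. Put $\underline z=\inf z>0$, $\bar\rho=\sup\rho$ and $\theta=1-\Lambda\underline z^{\,p-1}$. The equations give
$$
\Delta\log z\le\rho(1+\Lambda z^{p-1})-2,\qquad \tfrac12\Delta\rho\ge\rho^2-\rho-2z^2(1-\Lambda z^{p-1}).
$$
Apply (MP) to $-\log z$ and to $\rho$. For some $z_1\in[\underline z,\bar\rho/2]$ we obtain
$$
\tfrac12\theta\bar\rho^{\,2}\le\bar\rho^{\,2}-\bar\rho\le2z_1^2(1-\Lambda z_1^{p-1})\le 2\theta z_1^2 .
$$
If $\theta>0$, equality must hold throughout, so $\underline z=z_1=\bar\rho/2$. Then $\rho\le\bar\rho=2\underline z\le2z\le\rho$, and $u=v$ is constant.

Hence $\theta\le0$. This gives $z\ge z_*$ and $\bar\rho\le1$, so $2z_*\le2z\le\rho\le1$. As the solution is nonconstant, $z_*<1/2$, that is, $\Lambda>2^{p-1}$.

For $p=1$ the statement is known. If $\Lambda<1$, the only positive solution is $u=v=(1+\Lambda)^{-1/2}$ by [FSS]. If $\Lambda=1$, then $\operatorname{div}(a^2\nabla(w/a))=0$, and Moser's Liouville theorem makes the bounded function $w/a$ constant. Then $\Delta a=(Ca^2-1)a$, and (MP) applied to $\pm a$ makes $a$ constant. ∎

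This proves Theorem 2(a).

## 4. Coercivity and uniqueness

Let $\Lambda>2^{p-1}$, and fix $\mu\in(0,1]$ with $\phi'\ge2\mu$ on $[z_*,\infty)$. By Lemma 3.1, saddles take values in a region where $W$ is uniformly convex as a function of $(w^2,a^2)$. This allows an argument of Brezis–Oswald type [BO].

Let $(u,v)$ be a $P$-saddle and write $U=(w,a)$. Let $H$ be the Jacobian of $(w,a)\mapsto(c_ww,c_aa)$, evaluated along $U$. It is symmetric, and
$$
\xi\cdot H\xi=c_w\xi_1^2+c_a\xi_2^2+(w\xi_1+a\xi_2)^2+\tfrac12\phi'(z)(w\xi_1-a\xi_2)^2 . \tag{4.1}
$$
Up to a constant factor, the second variation in these variables is
$$Q(\xi)=\int|\nabla\xi|^2+\xi\cdot H\xi .$$
By (4.1), $Q\ge\mathcal B$, where
$$
\mathcal B(\xi)=\int|\nabla\xi|^2+(c_w+\mu w^2)\xi_1^2+(c_a+\mu a^2)\xi_2^2 .
$$

**Lemma 4.1.** *For every $\varepsilon>0$ we have $\inf_{\{d\ge\varepsilon\}}|w|>0$. Moreover, there is $\gamma>0$ such that*
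$$Q(\xi)\ge\mathcal B(\xi)\ge\gamma\int|\xi|^2$$
*for all compactly supported Lipschitz $\xi$ with $\xi_1=0$ on $Z$.*

*Proof.* By (3.1),
$$
\int|\nabla\xi_1|^2+c_w\xi_1^2\ge0,\qquad \int|\nabla\xi_2|^2+c_a\xi_2^2\ge0. \tag{4.2}
$$
Indeed, the second integral equals $\int a^2|\nabla(\xi_2/a)|^2$. The first equals $\int w^2|\nabla(\xi_1/w)|^2$ when $\xi_1$ is supported away from $Z$, and the general case follows by truncation.

Suppose that $d(X_j)\ge\varepsilon$ and $w(X_j)\to0$. There are $c_0>0$ and unit vectors $\nu_j$ with $d(X_j+r\nu_j)\ge\varepsilon+c_0r$ for all $r\ge0$. For reflection type, take a fixed interior direction of the chamber. For Simons type, increase the larger of $|X'|$ and $|X''|$.

Harnack's inequality gives $w(X_j+r\nu_j)\to0$ for each fixed $r$. So we may assume $d(X_j)\to\infty$. By Harnack's inequality again, a subsequence of the translates by $X_j$ converges to a solution with $u=v$ and $\inf u>0$. It solves $\Delta u=u(u^2+\Lambda u^{2p}-1)$, so it is constant by (MP).

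For this constant $z+\Lambda z^p=1$, whence $z<1/2$ and $c_w=4z-2<0$. Thus the original coefficient $c_w$ lies below a fixed negative number on arbitrarily large balls disjoint from $Z$. This contradicts (4.2) and proves the first claim.

The function $d$ is superharmonic off $Z$. It is concave in each chamber. In the Simons case, with $s=|X'|>t=|X''|$, it equals $(s-t)/\sqrt2$, and $\Delta(s-t)=(m-1)(1/s-1/t)\le0$. Since $|\nabla d|=1$, the supersolution $\sqrt d$ yields Hardy's inequality $\int|\nabla\xi_1|^2\ge\int\xi_1^2/(4d^2)$.

Let $C_0=\sup|c_w|$. By (4.2), for every $\theta\in(0,1]$,
$$
\int|\nabla\xi_1|^2+(c_w+\mu w^2)\xi_1^2\ge\int\Big[\theta\Big(\frac1{4d^2}-C_0\Big)+\mu w^2\Big]\xi_1^2 .
$$
Choose $\varepsilon$ with $1/(4\varepsilon^2)\ge C_0+1$. Then choose $\theta$ with $\theta(C_0+1)\le\mu\inf_{\{d\ge\varepsilon\}}w^2$. The bracket is then at least $\theta$ everywhere. For $\xi_2$, use (4.2) and $\inf a>0$. ∎

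We will use the following observation twice. Its proof is to take $\eta=(e^{-\varepsilon|X|}-e^{-\varepsilon R})_+$ with $\varepsilon^2<\gamma$ and let $R\to\infty$.

(CO) If $\psi$ is bounded and $\gamma\int\eta^2|\psi|^2\le\int|\nabla\eta|^2|\psi|^2$ for all radial compactly supported Lipschitz $\eta$, then $\psi=0$.

**Proof of uniqueness in Theorem 2(b).** Let $U$ and $\tilde U$ be two $P$-saddles, and put $\psi=U-\tilde U$. Then
$$
\Delta\psi_1=\tfrac12(c_w+\tilde c_w)\psi_1+\tfrac12(c_w-\tilde c_w)(w+\tilde w),
$$
and similarly for $\psi_2$. Since $z,\tilde z\ge z_*$,
$$
\begin{aligned}
(c_w-\tilde c_w)(w^2-\tilde w^2)+(c_a-\tilde c_a)(a^2-\tilde a^2)
&=2(\rho-\tilde\rho)^2+4(\phi(z)-\phi(\tilde z))(z-\tilde z)\\
&\ge\mu\big[(w^2-\tilde w^2)^2+(a^2-\tilde a^2)^2\big]\\
&\ge\mu\big[(w^2+\tilde w^2)\psi_1^2+(a^2+\tilde a^2)\psi_2^2\big].
\end{aligned}
$$
The last step uses $w\tilde w\ge0$. As $\psi_1=0$ on $Z$, Lemma 4.1 gives, for some $\gamma>0$,
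$$
\int|\nabla\eta|^2|\psi|^2=\int|\nabla(\eta\psi)|^2+\eta^2\psi\cdot\Delta\psi\ge\tfrac12(\mathcal B+\tilde{\mathcal B})(\eta\psi)\ge\gamma\int\eta^2|\psi|^2 .
$$
By (CO), $\psi=0$. ∎

## 5. A pointwise inequality

On $\mathbb R^{2m}$ put
$$
s=|X'|,\quad t=|X''|,\quad x=\frac{s+t}{\sqrt2},\quad y=\frac{s-t}{\sqrt2},\quad n=m-1,\quad \omega=(x^2-y^2)^n .
$$
Functions invariant under $O(m)\times O(m)$ are functions on $\{|y|\le x\}$, and the Simons cone is $\{y=0\}$. Lebesgue measure becomes a constant multiple of $\omega\,dx\,dy$; we suppress the constant. The Laplacian becomes $\Delta=\operatorname{div}_\omega\nabla$, where $\nabla=(\partial_x,\partial_y)$ and
$$
\operatorname{div}_\omega V=\partial_xV_1+\partial_yV_2+\frac{2n\,(xV_1-yV_2)}{x^2-y^2}.
$$
Differentiating gives
$$
\Delta g_x=(\Delta g)_x+\alpha g_x-\beta g_y,\qquad \Delta g_y=(\Delta g)_y+\alpha g_y-\beta g_x, \tag{5.1}
$$
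where
$$
\alpha=\frac{2n(x^2+y^2)}{(x^2-y^2)^2},\qquad\beta=\frac{4nxy}{(x^2-y^2)^2}.
$$
In the wedge $\Sigma=\{0<y<x\}$ we have $\alpha>\beta>0$.

Cabré [C] proves stability by finding a positive supersolution $\Phi$ of the linearized equation, using a sign condition on second derivatives. We replace $\nabla\log\Phi$ by a vector field that need not be a gradient. Only signs of first derivatives are then needed. The search for this field was prompted by the stress–energy method of [LS].

**Proposition 5.1.** *Let $g\in C^3(\Sigma)$ satisfy $g_x\ge0$ and $g_y>0$. Put*
$$
\tau=\frac yx,\qquad\kappa=\frac{g_x}{g_y},\qquad\zeta=\tau\kappa,\qquad E=1+3\zeta,
$$
$$
V[g]=\frac{\nabla g_y}{g_y}+\frac{2\tau}{E}\nabla\kappa-\frac{2(1+\zeta)}{xE^2}\,(1,-\kappa).
$$
*Then*
$$
\operatorname{div}_\omega V[g]+|V[g]|^2\le\frac13\,\frac{(\Delta g)_y}{g_y}+\frac23\,\frac{(\Delta g)_y+3\tau(\Delta g)_x}{g_y+3\tau g_x}-\frac{2m-8}{x^2E^2}. \tag{5.2}
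$$

*Proof.* Write $h=\Delta g$ and $V=\ell+A\nabla\kappa-(b/x)e$, where
$$
\ell=\frac{\nabla g_y}{g_y},\qquad e=(1,-\kappa),\qquad A=\frac{2\tau}E,\qquad b=b(\zeta)=\frac{2(1+\zeta)}{E^2}.
$$
From (5.1) and $g_{xy}=g_{yx}$ we get
$$
\operatorname{div}_\omega\ell+|\ell|^2=\frac{h_y}{g_y}+\alpha-\beta\kappa,\qquad
\Delta\kappa+2\ell\cdot\nabla\kappa=\frac{h_x-\kappa h_y}{g_y}-\beta(1-\kappa^2),\qquad
\ell\cdot e=\kappa_y .
$$
Expand $\operatorname{div}_\omega V+|V|^2$ using these identities. The terms containing $h$ sum to
$$\frac{(1+\zeta)h_y+2\tau h_x}{Eg_y},$$
which equals the sum of the first two terms on the right of (5.2). The remaining terms are
$$
\begin{aligned}
\mathcal R={}&\alpha-\beta\kappa-A\beta(1-\kappa^2)+\nabla A\cdot\nabla\kappa+A^2|\nabla\kappa|^2-e\cdot\nabla\frac bx\\
&-\frac bx\big(\operatorname{div}_\omega e+2\kappa_y+2A\,e\cdot\nabla\kappa\big)+\frac{b^2}{x^2}(1+\kappa^2).
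\end{aligned}
$$
Let $T=(1-\tau^2)^{-1}\ge1$. Direct differentiation gives
$$
b'=-\frac{2(5+3\zeta)}{E^3},\qquad \nabla A=\frac{2(-\tau,1)}{xE^2}-\frac{6\tau^2}{E^2}\nabla\kappa,
$$
$$
e\cdot\nabla\frac bx=-\frac{b+(\zeta+\kappa^2)b'}{x^2}+\frac{\tau b'}{x}\,e\cdot\nabla\kappa,\qquad
\operatorname{div}_\omega e=-\kappa_y+\frac{2nT(1+\zeta)}{x}.
$$
We split $x^2\mathcal R=R_1+R_2+R_3$ as follows.

The terms containing $\nabla\kappa$ are, with $q=y\nabla\kappa$,
$$
R_1=-\frac{2|q|^2}{E^2}-\frac{8\zeta q_1+4\kappa(1+\zeta)q_2}{E^3}\le\frac{8\zeta^2+2\kappa^2(1+\zeta)^2}{E^4}.
$$
The inequality follows by completing the squares in $q_1$ and $q_2$.

The terms containing neither $\nabla\kappa$ nor $n$ are
$$
R_2=b+(\zeta+\kappa^2)b'+(1+\kappa^2)b^2=\frac{6+12\zeta-2\zeta^2-\kappa^2(6+28\zeta+14\zeta^2)}{E^4}.
$$
Since $\zeta\ge0$, it follows that
$$
R_1+R_2\le\frac{6(1+\zeta)^2-\kappa^2(4+24\zeta+12\zeta^2)}{E^4}\le\frac6{E^2}.
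$$

The terms containing $n$ are
$$
R_3=2n\Big\{T^2\Big[1+\tau^2-2\zeta-\frac{4(\tau^2-\zeta^2)}E\Big]-T(1+\zeta)b\Big\}.
$$
Substituting $\tau^2=1-1/T$ gives
$$
R_3=-2nT\Big\{\frac{2(T-1)(1-\zeta)^2}{E}+\frac{1+\zeta^2+6\zeta^3}{E^2}\Big\}\le-\frac{2n}{E^2}.
$$
Therefore $x^2\mathcal R\le(6-2n)/E^2=(8-2m)/E^2$. ∎

## 6. Stability for $m\ge4$

Let $U$ be the Simons saddle, with $m\ge4$ and either $p=1$ or $p\ge3$. It depends only on $(x,y)$, with $w$ odd and $a$ even in $y$. Restricting it to a $2$-plane shows that it is smooth on $\overline\Sigma$, with bounded derivatives. By (4.1),
$$
H_{12}=\tfrac12\,aw\,(3-p\Lambda z^{p-1}).
$$
For $p=1$ the last factor is constant. For $p\ge3$ it is nonpositive, because $z\ge z_*$. If $p=1$ and $\Lambda<3$, we redefine $U=(w,-a)$. This changes the sign of $H_{12}$ and does not affect Lemma 4.1. Writing $U=(U^1,U^2)$, we then have in all cases
$$
H_{12}\le0\quad\text{in }\Sigma. \tag{6.1}
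$$

Let $Q_\Sigma(\xi)=\int_\Sigma(|\nabla\xi|^2+\xi\cdot H\xi)\,\omega$. Extending $\xi_1$ oddly and $\xi_2$ evenly in $y$, we deduce from Lemma 4.1 that
$$
Q_\Sigma(\xi)\ge\gamma\int_\Sigma|\xi|^2\omega\qquad\text{if }\xi_1=0\text{ on }\{y=0\}. \tag{6.2}
$$

**Lemma 6.1.** *In $\Sigma$ we have $U^i_x\ge0$ and $U^i_y\ge0$ for $i=1,2$. Moreover, $w_y>0$ for $0\le y<x$, and either $U^2_y>0$ in $\Sigma$ or $H_{12}\equiv0$.*

*Proof.* By (5.1),
$$
\Delta U_x=HU_x+\alpha U_x-\beta U_y,\qquad\Delta U_y=HU_y+\alpha U_y-\beta U_x. \tag{6.3}
$$
Let $\psi=\min(U_x,0)$ and $\psi'=\min(U_y,0)$, componentwise. By (6.1) and $\alpha>\beta>0$,
$$
\begin{aligned}
\psi\cdot\Delta U_x+\psi'\cdot\Delta U_y
&\ge\psi\cdot H\psi+\psi'\cdot H\psi'+\alpha(|\psi|^2+|\psi'|^2)-2\beta\,\psi\cdot\psi'\\
&\ge\psi\cdot H\psi+\psi'\cdot H\psi'.
\end{aligned}
$$
Multiply by $\eta^2\omega$, where $\eta$ is a radial cutoff, and integrate by parts over $\Sigma$.

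There are no boundary terms. On $\{y=x\}$ the weight vanishes to order $n\ge3$. On $\{y=0\}$ we have $w_x=0$, $w_y\ge0$ and $a_y=0$, so $\psi_1=\psi'_1=\psi'_2=0$ there. The remaining term, involving $\psi_2$, vanishes because $a_{xy}=0$ on $\{y=0\}$. We obtain
$$
Q_\Sigma(\eta\psi)+Q_\Sigma(\eta\psi')\le\int_\Sigma|\nabla\eta|^2(|\psi|^2+|\psi'|^2)\,\omega .
$$
By (6.2) and (CO), $\psi=\psi'=0$.

For $j\ne i$, (6.3) now gives
$$\Delta U^i_y-(H_{ii}+\alpha)U^i_y=H_{12}U^j_y-\beta U^i_x\le0 .$$
So each $U^i_y$ is either positive or identically zero in $\Sigma$. Since $w=0$ on $\{y=0\}$ and $w>0$ in $\Sigma$, we get $w_y>0$ in $\Sigma$. Hopf's lemma gives $w_y>0$ also for $y=0<x$. If $U^2_y\equiv0$, the last display with $i=2$ forces $H_{12}\equiv0$. ∎

**Proof of Theorem 3(a).**

*Step 1: reduction to invariant test pairs.* Let $(\varphi_1,\varphi_2)$ be a test pair in the original variables $(u,v)$. Let $\bar\varphi_i$ be the root mean square of $\varphi_i$ over the orbits of $O(m)\times O(m)$. By Cauchy–Schwarz, $\int|\nabla\bar\varphi_i|^2\le\int|\nabla\varphi_i|^2$, and the orbit average of $\varphi_1\varphi_2$ is at least $-\bar\varphi_1\bar\varphi_2$. Since $W_{uv}>0$, passing to $(\bar\varphi_1,-\bar\varphi_2)$ does not increase the second variation. So it suffices to prove $Q(\xi)\ge0$ for $\xi=\xi(x,y)$.

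*Step 2: parity.* The entries $H_{11}$ and $H_{22}$ are even in $y$, and $H_{12}$ is odd. Hence pairs of parity (odd, even) are $Q$-orthogonal to pairs of parity (even, odd). Lemma 4.1 handles the first class.

It remains to prove $Q_\Sigma(\xi)\ge0$ when $\xi_2=0$ on $\{y=0\}$ and $\xi_1$ is unrestricted. The set $\{st=0\}$ has codimension $m\ge4$, hence zero capacity. By approximation, we may assume that $\xi$ has compact support in $\{0\le y<x\}$ and that $\xi_2$ vanishes near $\{y=0\}$.

*Step 3: the main estimate.* Assume first that $U^2_y>0$ in $\Sigma$, and put $V^i=V[U^i]$. The field $V^1$ is smooth up to $\{y=0<x\}$. Its normal component vanishes there, because $w_{yy}=w_x=\tau=0$. Expanding $|\nabla\xi_i-\xi_iV^i|^2\ge0$ and integrating by parts therefore gives
$$
\int_\Sigma|\nabla\xi_i|^2\omega\ge-\int_\Sigma\big(\operatorname{div}_\omega V^i+|V^i|^2\big)\xi_i^2\,\omega,\qquad i=1,2. \tag{6.4}
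$$
Put $\Psi=U_y+3\tau U_x$. We have $(\Delta U)_x=HU_x$ and $(\Delta U)_y=HU_y$. Since $m\ge4$, Proposition 5.1 yields
$$
\operatorname{div}_\omega V^i+|V^i|^2\le\frac13\frac{(HU_y)^i}{U^i_y}+\frac23\frac{(H\Psi)^i}{\Psi^i}. \tag{6.5}
$$
For any vector $\Phi$ with positive components, (6.1) gives
$$
\xi\cdot H\xi-\sum_{i}\frac{(H\Phi)^i}{\Phi^i}\xi_i^2=-H_{12}\,\Phi^1\Phi^2\Big(\frac{\xi_1}{\Phi^1}-\frac{\xi_2}{\Phi^2}\Big)^2\ge0 .
$$
Apply this with $\Phi=U_y$ and $\Phi=\Psi$. Together with (6.4) and (6.5), it gives
$$\int_\Sigma|\nabla\xi|^2\omega\ge-\int_\Sigma\xi\cdot H\xi\,\omega,$$
that is, $Q_\Sigma(\xi)\ge0$.

If instead $H_{12}\equiv0$, the form decouples. Then $Q_\Sigma(\xi_1,0)\ge0$ by (6.4) and (6.5) with $i=1$, and $Q_\Sigma(0,\xi_2)\ge0$ by (6.2). ∎

**Corollary 6.2.** *Let $f\in C^2(\mathbb R)$ be any odd function and let $m\ge4$. Let $w=w(x,y)$ solve $-\Delta w=f(w)$ in $\mathbb R^{2m}$. If $w$ is odd in $y$, and $w_x\ge0$ and $w_y>0$ in $\Sigma$, then $w$ is stable.*

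*Proof.* Repeat Steps 1–3 with one component and $H=-f'(w)$. Hopf's lemma gives $w_y>0$ on $\{y=0<x\}$. Step 3 places no boundary condition on $\xi_1$, so it covers both parities. ∎

Cabré [C] proved these monotonicity properties for the saddle solution when $f\in C^{2,\alpha}$ is odd, $f(1)=0$ and $f''<0$ on $(0,1)$. So his stability theorem holds for all $2m\ge8$.

## 7. Proof of Theorem 3(b)

**Dimensions 4 and 6.** We adapt the Hardy-constant argument of [CT1, CT2]. Here $U=(w,a)$ and $n\in\{1,2\}$.

We first show that, for some $c>0$,
$$
|\nabla U|+|D^2U|\le Ce^{-c|y|}. \tag{7.1}
$$
A Cartesian derivative $\psi=\partial_jU$ solves $\Delta\psi=H\psi$, so $Q(\eta\psi)=\int|\nabla\eta|^2|\psi|^2$. Given $X_0$ with $r=d(X_0)\ge2$, take $\eta=(e^{-\varepsilon|X-X_0|}-e^{-\varepsilon r})_+$ with $4\varepsilon^2\le\gamma$. On its support, $|\nabla\eta|^2\le2\varepsilon^2(\eta^2+e^{-2\varepsilon r})$. Lemma 4.1 then gives
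$$\int_{B_1(X_0)}|\psi|^2\le Cr^Ne^{-2\varepsilon r}.$$
Since $d=|y|$, interior estimates yield (7.1).

Now let $\eta=\eta(x)$ have compact support in $(2,\infty)$. The pair $\eta U_y$ is Lipschitz on $\mathbb R^{2m}$. By (5.1),
$$
Q(\eta U_y)=\int_{\{|y|<x\}}\Big[\eta'^2|U_y|^2-\eta^2\,U_y\cdot(\alpha U_y-\beta U_x)\Big]\omega\,dx\,dy .
$$
For $|y|\le x/2$ we have $|\alpha-2n/x^2|+|\beta|\le C|y|/x^3$. The region $|y|>x/2$ contributes an amount exponentially small in $x$. This follows from (7.1), from $\omega=(2st)^n$ with $n\ge1$, and from
$$
|\alpha U_y-\beta U_x|=\frac n{\sqrt2}\Big|\frac{U_s}{s^2}-\frac{U_t}{t^2}\Big|\le C\Big(\frac1s+\frac1t\Big).
$$
Consequently, with $I(x)=x^{-2n}\int_{-x}^x|U_y|^2\omega\,dy$,
$$
Q(\eta U_y)=\int x^{2n}\Big[I\eta'^2-\big(2nI+O(1/x)\big)\frac{\eta^2}{x^2}\Big]dx .
$$
On $[2,\infty)$ the function $I$ is bounded above, by (7.1). It is also bounded away from zero, because $w(x,0)=0$ and $\inf_{x\ge2} w(x,1)>0$.

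Fix a nonzero $\varphi\in C_c^\infty(1,2)$, and take $\eta=x^{1/2-n}\varphi(L^{-1}\log x)$. As $L\to\infty$,
$$
Q(\eta U_y)=\big[(n-\tfrac12)^2-2n\big]\int I(x)\,\varphi(L^{-1}\log x)^2\,\frac{dx}x+O(1).
$$
The bracket is negative for $n=1,2$, and the integral is comparable to $L$. So $Q(\eta U_y)<0$ for large $L$. The choices $L=2^j$ have disjoint supports, so the Morse index is infinite.

**The plane.** We use the usual logarithmic cutoff argument (compare [FG]), in the variables $(u,v)$. Suppose that the saddle with $k\ge2$ is stable, and let $Q_0\ge0$ be its second variation. Put
$$\psi=(\partial_ju,\partial_jv),\qquad \hat\psi=(|\partial_ju|,-|\partial_jv|).$$
Take cutoffs $\eta_R$ equal to $1$ on $B_R$, with $\int|\nabla\eta_R|^2\to0$. Since $W_{uv}>0$,
$$
0\le Q_0(\eta_R\hat\psi)\le Q_0(\eta_R\psi)=\int|\nabla\eta_R|^2|\psi|^2\to0 .
$$
The Cauchy–Schwarz inequality for $Q_0$ shows that $\hat\psi$ is a weak solution of the linearized system. In particular, $\Delta|\partial_ju|\le C|\partial_ju|$.

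As $u$ is invariant under rotation by $2\pi/k$, we have $\nabla u(0)=0$. The strong maximum principle gives $\nabla u\equiv0$. Equivariance then gives $v\equiv u$, a contradiction. ∎
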